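\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sigmodel}[theorem]{Signal Model}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}

\newcommand{\new}{\mathrm{new}}
\newcommand{\train}{\mathrm{train}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Phat}{\hat P}
\newcommand{\Lhat}{\hat L}
\newcommand{\Shat}{\hat S}
\newcommand{\That}{\hat T}
\newcommand{\cI}{\mathcal I}

\title{A Short Proof of the ReProCS Guarantee\\ for Recursive Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short proof of the main theorem of Qiu, Vaswani, Lois and Hogben on recursive robust principal components analysis (PCA). The problem is to split each vector of a data stream, as it arrives, into a sparse part and a part lying in a slowly changing subspace. The theorem says that, with high probability, the ReProCS algorithm finds every support exactly and that its subspace error decays geometrically after each change. Our proof uses elementary linear algebra and one scalar concentration bound per subspace update. It needs no restricted isometry theorem, no $\sin\theta$ theorem and no matrix concentration inequality. It keeps the original constants, and it shows that one of the two original assumptions on the algorithm's estimates can be deleted.
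\end{abstract}

\section{Introduction}

A few grossly corrupted entries can ruin the principal subspace computed from a data set. Robust PCA models the corruptions as sparse and tries to separate them from the low-dimensional part of the data \cite{clmw}. In the recursive version, the vectors $M_t=L_t+S_t$ arrive one at a time and must be separated immediately. Here $S_t$ is sparse, while $L_t$ may be much larger and lies in a subspace that changes slowly. The usual example is a video, with foreground $S_t$ and background $L_t$.

Recursive Projected Compressive Sensing (ReProCS) alternates between two steps. It projects away its current subspace estimate and recovers $S_t$ by $\ell_1$ minimization. It then uses the cleaned vectors to improve the subspace estimate. The first guarantee for this method is due to Qiu, Vaswani, Lois and Hogben \cite[Theorem 4.2]{qvlh}, and this is the theorem that we reprove.

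\subsection{Related Work}

The proof in \cite{qvlh} handles sparse recovery with the restricted isometry theorem of Cand\`es \cite{candes}. For the subspace update, it divides a sample covariance matrix into signal and perturbation blocks and applies the theorems of Davis--Kahan \cite{dk}, Weyl and Ostrowski. Seven random sums are then bounded separately by the matrix Hoeffding inequality \cite{tropp}; see \cite[Appendix C]{qvlh}. The outcome is a nonlinear recursion for the error, which needs its own analysis.

Lois and Vaswani \cite{lv} build on that proof. They remove all assumptions on the algorithm's estimates, in exchange for a moving support and much denser new directions. The simplest later analyses that we know are those of Narayanamurthy and Vaswani \cite{nv1,nv2,nv3}. They isolate the update as a problem of PCA in data-dependent noise \cite{vg}. They still use the restricted isometry theorem, and they prove the PCA result by the $\sin\theta$ theorem followed by a matrix concentration bound for each term. Their guarantees need far fewer samples than that of \cite{qvlh}. However, they concern modified algorithms and limit how often each coordinate is corrupted, so they do not contain the theorem considered here.

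\subsection{Our Contributions}

Three observations shorten the proof.
\begin{enumerate}
\item The sample covariance need not be divided into pieces. Its expectation is an average of matrices with just two terms, one for the new directions and one for the old. A single bound on the deviation from this expectation is enough, and the eigenvector equation turns it into a bound on the subspace error.
\item The null space of the measurement matrix is the estimated subspace itself. Denseness of that subspace therefore gives stable $\ell_1$ recovery directly.
\item The algorithm stops updating before the geometric error bound falls below the level of the sampling error. All additive errors can be absorbed into that bound, and no recursion has to be solved.
\end{enumerate}
We also do without the assumption of \cite{qvlh} that $(I-P_{j,\new}P_{j,\new}')\Phat_{j,\new,k}$ is dense. It is remarked in \cite[Sec.~IV-D]{qvlh} that this is possible if other hypotheses are tightened. We find that no tightening is needed.

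The alternating induction, the formula for the least squares error and the conditioning on past data all come from \cite{qvlh}. The three background lemmas are forms of known arguments, credited where they are stated and proved in full. Apart from textbook linear algebra, the only result used without proof is McDiarmid's inequality.

\subsection{Paper Organization}

Section \ref{bg} contains the notation and the background lemmas, and Section \ref{model} the model. The theorem and the algorithm are in Section \ref{main}. Section \ref{defs} sets up the induction, Section \ref{pf} carries it out, and Section \ref{conc} concludes. The background lemmas are proved in the Appendix.

\section{Notation and Background}\label{bg}

\subsection{Notation}

A prime denotes transposition, and $\|\cdot\|$ is the Euclidean norm or the induced matrix norm. The $m$th largest eigenvalue of a symmetric matrix $C$ is $\lambda_m(C)$. For an index set $T$, the matrix $I_T$ consists of the corresponding columns of the identity; we write $B_T=BI_T$ for matrices and $x_T=I_T'x$ for vectors. Time intervals consist of integers. An empty matrix has norm zero.

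A \emph{basis matrix} is a matrix with orthonormal columns. The \emph{denseness coefficient} of a matrix $B$ is
\[
\kappa_s(B)=\max_{|T|\le s}\|I_T'E\|,
\]
where $E$ is any basis matrix with $\Span(E)=\Span(B)$. Thus $\|I_T'B\|\le\kappa_s(B)\|B\|$ whenever $|T|\le s$.

\subsection{Compressive Sensing result}

The first lemma combines the tube and cone constraints of \cite{crt} with a null space argument of the kind in \cite[Ch.~4]{fr}.

\begin{lem}\label{cs}
Let $\Phat$ be a basis matrix with $\kappa_s(\Phat)^2\le0.15$, and let $\Phi=I-\Phat\Phat'$. Let $S$ have support $T$ with $|T|\le s$, and suppose $\|\Phi L\|\le\xi$.
\begin{enumerate}
\item[(a)] Every minimizer $x$ of $\|x\|_1$ subject to $\|\Phi(S+L-x)\|\le\xi$ satisfies $\|x-S\|_\infty\le5\xi$.
\item[(b)] The matrix $H=I_T(\Phi_T)^\dagger\Phi$ satisfies $HS=S$ and, for every vector $v$,
\[
\|Hv\|\le1.09\|\Phi v\|,\qquad \|Hv\|\le1.18\|I_T'\Phi v\|.
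\]
\end{enumerate}
\end{lem}

\subsection{Results from linear algebra}

Part (a) below is standard. Part (b) is the residual argument of \cite{dk} in its easiest case, where one of the two spectra being separated is $\{0\}$.

\begin{lem}\label{la}
\begin{enumerate}
\item[(a)] Basis matrices $E,V$ of the same size satisfy $\|(I-VV')E\|=\|(I-EE')V\|$.
\item[(b)] Let $C\succeq0$ be $n\times n$ with $\lambda_m(C)>0$, and let $V$ be a basis matrix of its top $m$ eigenvectors. Let $D$ be $n\times m$ of rank $m$ with $\|D\|\le1$, and let $\Psi$ be the orthogonal projector onto $\Span(D)^\perp$. Then $\Span(V)\subseteq\Span(C)$ and
\[
\|(I-VV')D\|\le\|\Psi C\|/\lambda_m(C).
\]
\end{enumerate}
\end{lem}

\subsection{A high probability tail bound}

McDiarmid's inequality \cite{mcd} states the following. Let $Z$ be a real function of $\alpha$ independent random variables, and suppose that changing any one of them changes $Z$ by at most $d$. Then $\mathbf P(Z>\E Z+u)\le\exp(-2u^2/(\alpha d^2))$ for all $u>0$. Its use for sample covariances is familiar from kernel PCA \cite{stc,zb}.

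\begin{lem}\label{tail}
Let $y_1,\dots,y_\alpha$ be independent random vectors with $\|y_t\|\le b$, and let $C=\frac1\alpha\sum_t y_ty_t'$. For every $\ell>0$, with probability at least $1-e^{-\ell}$,
\[
\|C-\E C\|\le b^2(1+\sqrt\ell)/\sqrt\alpha .
\]
\end{lem}

\section{Problem Definition and Model Assumptions}\label{model}

\subsection{Problem Definition}

We observe $M_t=L_t+S_t\in\mathbb R^n$, where $n\ge2$. The support $T_t$ of $S_t$ has at most $s$ elements, and the nonzero entries have magnitude at least $S_{\min}$. As in the proof in \cite{qvlh}, the $S_t$ are treated as nonrandom. Random $S_t$ that are independent of the sequence $(L_t)$ are covered by conditioning on them.

\begin{sigmodel}\label{sig}
There are times $0=t_0<t_\train<t_1<\dots<t_J<t_{J+1}\le\infty$ and $n\times r_j$ basis matrices
\[
P_0,\qquad P_j=[P_{j-1}\ \ P_{j,\new}]\quad(1\le j\le J).
\]
The matrix $P_{j,\new}$ has $c_{j,\new}\le c$ columns, where $c\ge1$. For $t_j\le t<t_{j+1}$ we have $L_t=P_{(t)}a_t$ with $P_{(t)}=P_j$. The vectors $a_t$ are independent, have mean zero and diagonal covariance matrices $\Lambda_t$, and satisfy $\|a_t\|_\infty\le\gamma_*$.
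\end{sigmodel}

For $j\ge1$ we write $L_t=P_{j-1}a_{t,*}+P_{j,\new}a_{t,\new}$, and we call the corresponding covariance blocks $\Lambda_{t,*}$ and $\Lambda_{t,\new}$. Let $\lambda^-$ and $\lambda^+$ be the infimum and supremum of the eigenvalues of all the $\Lambda_t$. Define $\lambda_\new^-$ and $\lambda_\new^+$ in the same way from the $\Lambda_{t,\new}$. We assume $\lambda^->0$ and put
\[
f=\lambda^+/\lambda^-,\qquad g=\lambda_\new^+/\lambda_\new^- .
\]
An $n\times r_0$ basis matrix $\Phat_0$, fixed or computed from the data up to time $t_\train$, is available. The task is to estimate $S_t$, $L_t$ and $\Span(P_{(t)})$ at each later time.

\subsection{Slow subspace change}

For integers $K$ and $\alpha$, define
\[
\cI_{j,k}=[t_j+(k-1)\alpha,\ t_j+k\alpha-1]\quad(1\le k\le K),\qquad
\cI_{j,K+1}=[t_j+K\alpha,\ t_{j+1}-1]
\]
for $1\le j\le J$. Also let $\cI_{0,K+1}=[t_\train+1,\ t_1-1]$. Slow change means that, for $1\le j\le J$,
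\begin{equation}\label{slow}
t_{j+1}-t_j\ge K\alpha,\qquad
\|a_{t,\new}\|_\infty\le1.2^{k-1}\gamma_\new\quad(t\in\cI_{j,k},\ 1\le k\le K).
\end{equation}

\subsection{Denseness}

For $1\le j\le J$ we require
\begin{equation}\label{dense}
\kappa_s(P_{j-1})\le0.3,\qquad\kappa_s(P_{j,\new})\le0.15 .
\end{equation}

\section{ReProCS and its Performance Guarantees}\label{main}

\subsection{Performance Guarantees}

The algorithm, recalled in Section \ref{alg}, produces the estimates $\That_t$, $\Shat_t$, $\Lhat_t$, $\Phat_{(t)}$, $\Phat_j$ and $\Phat_{j,\new,k}$. Put
\begin{gather*}
e_t=\Shat_t-S_t=L_t-\Lhat_t,\qquad
\SE_{(t)}=\|(I-\Phat_{(t)}\Phat_{(t)}')P_{(t)}\|,\\
D_{j,\new,k}=(I-\Phat_{j-1}\Phat_{j-1}'-\Phat_{j,\new,k}\Phat_{j,\new,k}')P_{j,\new}.
\end{gather*}

\begin{definition}\label{par}
Let $\rho_j=r_0+jc$, and fix any $r\ge\max(c,\rho_{J-1})$. Choose
\[
0<\zeta\le\min\left(\frac{10^{-4}}{r^2},\ \frac{1.5\times10^{-4}}{r^2f},\ \frac1{r^3\gamma_*^2}\right),
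\]
and set
\begin{align*}
K&=\left\lceil\frac{\log(0.6c\zeta)}{\log0.6}\right\rceil,&
\xi&=\sqrt c\,\gamma_\new+\sqrt\zeta(\sqrt r+\sqrt c),\\
\ell&=\log(6KJ)+11\log n,&
\mu&=\max\big(\min(1.2^K\gamma_\new,\gamma_*),\ 2/\sqrt c\big).
\end{align*}
\end{definition}

\begin{theorem}\label{thm}
Assume Signal Model \ref{sig} with $g\le\sqrt2$, conditions \eqref{slow} and \eqref{dense}, and $\|(I-\Phat_0\Phat_0')P_0\|\le r_0\zeta$. Run ReProCS with $K$ and $\xi$ as above and with
\[
7\xi\le\omega\le S_{\min}-7\xi,\qquad
\alpha\ge\frac{8\cdot24^2\,\ell\,\mu^4}{(\zeta\lambda^-)^2}.
\]
Then the following holds with probability at least $1-n^{-10}$. If
\begin{equation}\label{Dass}
\kappa_s(D_{j,\new,k})\le0.152\qquad(1\le j\le J,\ 1\le k\le K),
\end{equation}
then, for all $t>t_\train$:
\begin{enumerate}
\item $\That_t=T_t$;
\item the subspace error satisfies
\[
\SE_{(t)}\le
\begin{cases}
\rho_{j-1}\zeta+0.6^{k-1},&t\in\cI_{j,k},\ k\le K,\\
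\rho_j\zeta,&t\in\cI_{j,K+1};
\end{cases}
\]
\item the reconstruction error satisfies
\[
\|e_t\|\le
\begin{cases}
0.18\cdot0.72^{k-1}\sqrt c\,\gamma_\new+1.2\rho_{j-1}\zeta\sqrt r\,\gamma_*,&t\in\cI_{j,k},\ k\le K,\\
1.2\min(\rho_j,r)\,\zeta\sqrt r\,\gamma_*,&t\in\cI_{j,K+1}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

In particular, if \eqref{Dass} is assumed to hold almost surely, the three conclusions hold with probability at least $1-n^{-10}$.

\subsection{Recursive Projected CS (ReProCS)}\label{alg}

The algorithm is that of \cite{qvlh}. Start from $\Phat_{(t_\train)}=\Phat_0$. At each time $t>t_\train$, carry out the following steps, breaking ties by a fixed rule.
\begin{enumerate}
\item \emph{Projected CS.} Let $\Phi=I-\Phat_{(t-1)}\Phat_{(t-1)}'$, and let $x$ minimize $\|x\|_1$ subject to $\|\Phi(M_t-x)\|\le\xi$. Set
\[
\That_t=\{i:|x_i|>\omega\},\qquad
\Shat_t=I_{\That_t}(\Phi_{\That_t})^\dagger\Phi M_t,\qquad
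\Lhat_t=M_t-\Shat_t .
\]
\item \emph{Projection PCA.} Suppose that $t$ is the last point of $\cI_{j,k}$ with $k\le K$. Let $\Phat_{j,\new,k}$ be a basis matrix of the top $c_{j,\new}$ eigenvectors of
\[
\frac1\alpha\sum_{\tau\in\cI_{j,k}}y_\tau y_\tau',\qquad
y_\tau=(I-\Phat_{j-1}\Phat_{j-1}')\Lhat_\tau .
\]
Set $\Phat_{(t)}=[\Phat_{j-1}\ \ \Phat_{j,\new,k}]$, and if $k=K$ also set $\Phat_j=\Phat_{(t)}$. At all other times keep $\Phat_{(t)}=\Phat_{(t-1)}$.
\end{enumerate}

\subsection{Discussion}

We check that Theorem \ref{thm} contains \cite[Theorem 4.2]{qvlh}.

\emph{Hypotheses.} The original assumes \eqref{dense} with $\kappa_{2s}$, which is at least $\kappa_s$. Its slow change condition implies \eqref{slow}. Its lower bound on $\alpha$ is ours with $\mu^4$ replaced by the maximum of $\mu^4$ and one further term. It assumes \eqref{Dass} together with a second condition on the estimates, which we omit. Two values of $r$ occur there: $\rho_{J-1}$ in its Definition 4.1 and $\rho_J$ in its Definition 5.1. Both are allowed here, because $c\le r_0$ is part of slow subspace change in \cite[Sec.~III-B]{qvlh}.

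\emph{Conclusions.} Our bounds are at most the corresponding ones in \cite{qvlh}, which for $k\le K$ carry additional positive terms. The original also lists coarser forms in terms of $\sqrt\zeta$, including a bound on $\|e_t\|$ that is uniform in $t$. These follow on substituting
\begin{equation}\label{coarse}
r\zeta\le10^{-2}\sqrt\zeta\le10^{-4},\qquad r\zeta\sqrt r\,\gamma_*\le\sqrt\zeta ,
\end{equation}
which are immediate from Definition \ref{par}. For example, $\|e_t\|\le0.18\sqrt c\,\gamma_\new+1.2\sqrt\zeta$ at all times. One purely numerical comparison in the original statement, $\rho_J\zeta\le10^{-2}\sqrt\zeta$, must be read with $r=\rho_J$, since it is false for $r=\rho_{J-1}$ and $\zeta=10^{-4}/r^2$. Everything else holds for both values of $r$.

\section{Definitions needed for proving Theorem \ref{thm}}\label{defs}

Given $1\le j\le J$ and $0\le k\le K$, abbreviate
\begin{gather*}
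P_*=P_{j-1},\qquad P_\new=P_{j,\new},\qquad\Phat_*=\Phat_{j-1},\qquad V_k=\Phat_{j,\new,k},\\
\Phi_k=I-\Phat_*\Phat_*'-V_kV_k',\qquad D_k=\Phi_kP_\new,\qquad
\eta=\rho_{j-1}\zeta,\qquad\delta=0.6^k,
\end{gather*}
where $V_0$ is empty. Step 1 of the algorithm uses $\Phi=\Phi_k$ throughout $\cI_{j,k+1}$. Definition \ref{par} and \eqref{coarse} give
\begin{gather}
\eta\le10^{-4},\qquad
\eta\|a_{t,*}\|\le\eta\sqrt r\,\gamma_*\le\sqrt\zeta\le0.01,\qquad
\eta^2\lambda^+\le1.5\times10^{-4}\zeta\lambda^-,\label{small}\\
0.6^K\le0.6c\zeta<0.6^{K-1}.\label{stop}
\end{gather}

\begin{definition}
The pair $(j,k)$ is \emph{good} if $[\Phat_*\ V_k]$ is a basis matrix, $\|\Phi_0P_*\|\le\eta$, and, in case $k\ge1$,
\[
\|D_k\|\le0.4\cdot0.6^{k-1}\qquad\text{and}\qquad\kappa_s(D_k)\le0.152 .
\]
\end{definition}

Whether $(j,k)$ is good is determined by the data that precede $\cI_{j,k+1}$. For a good pair, $\Phi_k$ is an orthogonal projector and $\Phi_k=\Phi_k\Phi_0$, so
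\begin{equation}\label{err}
\|\Phi_kP_*\|\le\eta,\qquad\|D_k\|\le\delta .
\end{equation}
Lemma \ref{la}(a) gives $\|(I-P_*P_*')\Phat_*\|\le\eta$. Since $P_\new'P_*=0$, it follows that $\|\Phat_*'P_\new\|\le\eta$. Using \eqref{dense} and $D_0=P_\new-\Phat_*\Phat_*'P_\new$, we obtain for all $|T|\le s$
\begin{equation}\label{old}
\|I_T'\Phat_*\|\le0.3+\eta,\qquad
\|I_T'D_0\|\le0.15+\eta\le0.152,\qquad
\|D_0'D_0-I\|\le\eta^2 .
\end{equation}

\section{Proof of Theorem \ref{thm}}\label{pf}

\subsection{Two Main Lemmas and Proof of Theorem \ref{thm}}

Both lemmas are stated under the hypotheses of the theorem, without \eqref{Dass}. The first is deterministic.

\begin{lem}[Projected CS]\label{cslem}
Let $(j,k)$ be good and let $t\in\cI_{j,k+1}$. Then $\That_t=T_t$ and $e_t=H_tL_t$, where $H_t=I_{T_t}((\Phi_k)_{T_t})^\dagger\Phi_k$ satisfies
\[
\|H_tP_*\|\le1.09\eta,\qquad\|H_tP_\new\|\le0.18\delta .
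\]
For $(j,k)=(1,0)$ the same holds on $\cI_{0,K+1}$, where we put $a_{t,\new}=0$.
\end{lem}

\begin{lem}[Projection PCA]\label{pcalem}
Let $k<K$. Condition on the data that precede $\cI_{j,k+1}$, and suppose that $(j,k)$ is good. With conditional probability at least $1-e^{-\ell}$,
\begin{equation}\label{step}
\Phat_*'V_{k+1}=0\qquad\text{and}\qquad\|D_{k+1}\|\le0.4\delta .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm}]
For each of the $KJ$ pairs with $k<K$, the event that $(j,k)$ is good and \eqref{step} fails has probability at most $e^{-\ell}$. The union of these events has probability at most $KJe^{-\ell}\le n^{-10}$. Suppose that none of them occurs and that \eqref{Dass} holds.

The pair $(1,0)$ is good by hypothesis. If $(j,k)$ is good and $k<K$, then \eqref{step} and \eqref{Dass} show that $(j,k+1)$ is good. If $(j,K)$ is good, then \eqref{err} and \eqref{stop} give
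\[
\|(I-\Phat_j\Phat_j')P_j\|\le\eta+0.6^K\le\rho_j\zeta ,
\]
so $(j+1,0)$ is good when $j<J$. Hence every pair is good, and Lemma \ref{cslem} gives conclusion 1.

The last display is conclusion 2 on $\cI_{j,K+1}$; for $j=0$ that conclusion is a hypothesis. On $\cI_{j,k}$ with $k\le K$, the estimate $\Phat_{(t)}$ is $[\Phat_*\ V_{k-1}]$, except at the last point, where it is $[\Phat_*\ V_k]$. In both cases \eqref{err} gives $\SE_{(t)}\le\eta+0.6^{k-1}$.

Finally, for $j\ge1$ and $t\in\cI_{j,k}$, Lemma \ref{cslem} gives
\[
\|e_t\|\le1.09\rho_{j-1}\zeta\sqrt r\,\gamma_*+0.18\cdot0.6^{k-1}\|a_{t,\new}\| .
\]
For $k\le K$, conclusion 3 follows from \eqref{slow}. For $k=K+1$, use \eqref{stop} and $\|a_{t,\new}\|\le\sqrt r\,\gamma_*$ to bound the right side by $(1.09\rho_{j-1}+0.11c)\zeta\sqrt r\,\gamma_*$. This suffices because $\rho_{j-1}$ and $c$ are both at most $\min(\rho_j,r)$. On $\cI_{0,K+1}$ the lemma gives $\|e_t\|\le1.09r_0\zeta\sqrt r\,\gamma_*$.
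\end{proof}

\subsection{Proof of Lemma \ref{cslem}}

\begin{proof}
We verify the two hypotheses of Lemma \ref{cs} for $\Phat=[\Phat_*\ V_k]$ and $L=L_t$.

\emph{The estimate is dense.} For $k\ge1$, the square matrix $B=V_k'P_\new$ satisfies
\[
V_kB=D_0-D_k,\qquad
B'B=D_0'D_0-D_k'D_k\succeq(1-\eta^2-0.4^2)I\succeq0.83I .
\]
By \eqref{old} and goodness, $\|I_T'(D_0-D_k)\|\le0.152(1+0.4)$ for $|T|\le s$. Therefore $\|I_T'V_k\|^2\le(0.152\cdot1.4)^2/0.83<0.055$. For every $k\ge0$ it follows that
\[
\|I_T'\Phat\|^2\le\|I_T'\Phat_*\|^2+\|I_T'V_k\|^2\le0.3001^2+0.055<0.15 .
\]

\emph{The projected noise is small.} By \eqref{err} and \eqref{small}, $\|\Phi_kL_t\|\le\sqrt\zeta+\delta\|a_{t,\new}\|$. If $k<K$, the last term is at most $0.72^k\sqrt c\,\gamma_\new$ by \eqref{slow}. If $k=K$, it is at most $c\zeta\sqrt c\,\gamma_*\le\sqrt\zeta$ by \eqref{stop}, \eqref{coarse} and $c\le r$. In either case $\|\Phi_kL_t\|\le\xi$.

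Lemma \ref{cs}(a) now shows that $|x_i|\le5\xi<\omega$ off $T_t$ and $|x_i|\ge S_{\min}-5\xi>\omega$ on $T_t$. Thus $\That_t=T_t$, and $\Shat_t=H_tM_t=S_t+H_tL_t$ by part (b). The two norm bounds in part (b) give $\|H_tP_*\|\le1.09\eta$ and
\[
\|H_tP_\new\|\le1.18\|I_{T_t}'D_k\|\le1.18\cdot0.152\,\delta\le0.18\delta .
\]
The middle inequality follows from \eqref{old} when $k=0$ and from goodness when $k\ge1$.
\end{proof}

\subsection{Proof of Lemma \ref{pcalem}}

\begin{proof}
Let $m=c_{j,\new}$; there is nothing to prove if $m=0$. All expectations below are conditional, and $t$ ranges over $\cI_{j,k+1}$. Write $\lambda=\lambda_\new^-$, so that $\lambda\ge\lambda^-$. Since $k<K$, \eqref{stop} gives
\begin{equation}\label{absorb}
\zeta\lambda^-\le c\zeta\lambda^-\le\delta\lambda/0.6 .
\end{equation}

By Lemma \ref{cslem}, the vectors given to PCA are
\[
y_t=\Phi_0(I-H_t)L_t=F_ta_{t,\new}+G_ta_{t,*},
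\]
where
\[
F_t=D_0-\Phi_0H_tP_\new,\qquad G_t=\Phi_0P_*-\Phi_0H_tP_* .
\]
The conditioning fixes $F_t$ and $G_t$, so the $y_t$ are independent. Let $C=\frac1\alpha\sum_ty_ty_t'$, and let $\Psi$ be the orthogonal projector onto $\Span(D_0)^\perp$. The bounds on $H_t$ give
\begin{equation}\label{FG}
\|F_t\|\le1.18,\qquad\|\Psi F_t\|\le0.18\delta,\qquad\|G_t\|\le2.1\eta .
\end{equation}
Moreover, $P_\new'F_t=D_0'D_0-D_0'H_tP_\new$, and the rows of $H_t$ outside $T_t$ are zero. So \eqref{old} gives
\begin{equation}\label{PF}
\|P_\new'F_t-I\|\le\eta^2+0.152\cdot0.18\le0.03 .
\end{equation}

\emph{The mean of $C$.} Since $a_{t,*}$ and $a_{t,\new}$ have mean zero and are uncorrelated,
\[
\E\,y_ty_t'=F_t\Lambda_{t,\new}F_t'+G_t\Lambda_{t,*}G_t' .
\]
Average over $t$ and use $\lambda I\preceq\Lambda_{t,\new}\preceq\sqrt2\lambda I$. From \eqref{FG}, \eqref{small} and \eqref{absorb},
\[
\|\Psi\,\E C\|\le0.18\cdot1.18\sqrt2\,\delta\lambda+2.1^2\eta^2\lambda^+
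\le(0.3004+0.0012)\delta\lambda\le0.302\,\delta\lambda .
\]
Dropping the positive semidefinite term $G_t\Lambda_{t,*}G_t'$ and using \eqref{PF}, we also get
\[
P_\new'(\E C)P_\new\succeq0.97^2\lambda I\succeq0.94\lambda I .
\]

\emph{The deviation of $C$.} We have $\|a_{t,\new}\|\le\sqrt c\,\mu$ and $\sqrt c\,\mu\ge2$. Thus \eqref{FG} and \eqref{small} give
\[
\|y_t\|\le1.18\sqrt c\,\mu+0.021\le1.2\sqrt c\,\mu .
\]
Also $\ell\ge\log6+11\log2>9$, so $1+\sqrt\ell\le\frac43\sqrt\ell$. By Lemma \ref{tail}, the choice of $\alpha$ and \eqref{absorb}, with probability at least $1-e^{-\ell}$,
\[
\|C-\E C\|\le1.92\,c\mu^2\sqrt{\ell/\alpha}
\le\frac{1.92}{24\sqrt8}\,c\zeta\lambda^-\le0.05\,\delta\lambda .
\]

\emph{The eigenvectors of $C$.} On this event $\|\Psi C\|\le0.352\,\delta\lambda$, and the min--max principle gives
\[
\lambda_m(C)\ge\lambda_m(P_\new'CP_\new)\ge0.89\lambda .
\]
The matrix $D_0$ has norm at most one, and it has rank $m$ by \eqref{old}. So Lemma \ref{la}(b) applies. It shows first that $\Span(V_{k+1})\subseteq\Span(C)\subseteq\Span(\Phi_0)$, that is, $\Phat_*'V_{k+1}=0$. Hence $D_{k+1}=(I-V_{k+1}V_{k+1}')D_0$, and the same lemma gives
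\[
\|D_{k+1}\|\le\frac{0.352}{0.89}\,\delta\le0.4\delta .\qedhere
\]
\end{proof}

\section{Conclusions and Future Work}\label{conc}

The ReProCS guarantee of \cite{qvlh} follows from a direct null space estimate, one covariance computation and one scalar tail bound. The computation also shows why the condition number $f$ may be large. The old directions enter the mean of $C$ only through a term of order $\eta^2\lambda^+$, which is quadratic in the earlier subspace error.

Like the original, the theorem depends on condition \eqref{Dass}, which concerns the algorithm's estimates. We have not treated the cluster-PCA extension in \cite[Sec.~VII]{qvlh}. It would be useful to know whether the same argument shortens the analysis of that extension, or that of \cite{lv}, where motion of the support replaces \eqref{Dass}.

\appendices
\section{Proofs of Preliminary Lemmas}

\begin{proof}[Proof of Lemma \ref{cs}]
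(a) Let $h=x-S$. The vector $S$ is feasible, so $\|\Phi h\|\le2\xi$ and $\|S+h\|_1\le\|S\|_1$. The latter gives $\|h_{T^c}\|_1\le\|h_T\|_1$. If $s=0$, then $h=0$. Otherwise let $U$ index the $s$ entries of $h$ that are largest in magnitude. Then $\|h_{U^c}\|_1\le\|h_U\|_1$ as well, and
\[
\|h_{U^c}\|^2\le\|h_{U^c}\|_\infty\|h_{U^c}\|_1\le\|h_U\|_1^2/s\le\|h_U\|^2 .
\]
Thus $\|h\|\le\sqrt2\|h_U\|$. Restricting the identity $h=\Phi h+\Phat\Phat'h$ to $U$ gives
\[
\|h_U\|\le2\xi+\sqrt{0.15}\,\|h\|\le2\xi+\sqrt{0.3}\,\|h_U\| .
\]
Since $\sqrt{0.3}<0.6$, we conclude that $\|h\|_\infty\le\|h_U\|\le5\xi$.

(b) The Gram matrix $A=(\Phi_T)'\Phi_T=I-I_T'\Phat\Phat'I_T$ satisfies $A\succeq0.85I$. So $\Phi_T$ has full column rank, which gives $HS=S$, and $\|(\Phi_T)^\dagger\|\le0.85^{-1/2}\le1.09$. For the second bound, note that $H=I_TA^{-1}I_T'\Phi$ and $\|A^{-1}\|\le1/0.85\le1.18$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{la}]
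(a) Let $B=V'E$. The squares of the two norms are $\|I-B'B\|$ and $\|I-BB'\|$. They are equal because $B$ is square, so that $B'B$ and $BB'$ have the same eigenvalues.

(b) Let $\Lambda$ be the diagonal matrix of the top $m$ eigenvalues of $C$. Then $V=CV\Lambda^{-1}$. This gives the inclusion and the bound $\|\Psi V\|\le\|\Psi C\|/\lambda_m(C)$. If $E$ is a basis matrix for $\Span(D)$, then $D=EE'D$, and part (a) yields
\[
\|(I-VV')D\|\le\|(I-VV')E\|=\|\Psi V\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $Z=\|C-\E C\|_F$ be the Frobenius norm of the deviation, so that $\|C-\E C\|\le Z$. By independence,
\[
(\E Z)^2\le\E Z^2=\frac1{\alpha^2}\sum_t\E\|y_ty_t'-\E\,y_ty_t'\|_F^2\le\frac{b^4}\alpha .
\]
If $\|y\|,\|w\|\le b$, then $\|yy'-ww'\|_F^2=\|y\|^4+\|w\|^4-2(y'w)^2\le2b^4$. So changing one $y_t$ changes $Z$ by at most $d=\sqrt2\,b^2/\alpha$. Apply McDiarmid's inequality with $u=b^2\sqrt{\ell/\alpha}$.
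\end{proof}

\end{document}
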